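# Fillings of ∂(V×𝔻) have no Whitehead torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a Liouville domain of dimension at least 4, and let $W$ be a symplectically aspherical or Calabi–Yau filling of $Y=\partial(V\times\mathbb D)$. We prove that $V\to W$ is a simple homology equivalence over $\mathbb Z[\pi_1W]$, with no assumption on fundamental groups. Hence $W$ is diffeomorphic to $V\times\mathbb D$ if and only if $\pi_1Y\to\pi_1W$ is injective. In particular, all Weinstein fillings of $Y$ are diffeomorphic.

## 1. Introduction

Throughout, $V$ is a connected Liouville domain of dimension $2n\ge4$ and $Y=\partial(V\times\mathbb D)$. A *filling* is a connected strong filling of $Y$ that is symplectically aspherical or has torsion first Chern class. We identify $V$ with $V\times\{1\}\subset Y$. This inclusion is an isomorphism on $\pi_1$, because $V\times\mathbb D$ needs no handles of coindex less than 3.

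### Known results

Eliashberg, Floer and McDuff [Mc] showed that aspherical fillings of the standard sphere are balls. Barth, Geiges and Zehmisch [BGZ] treated subcritically Stein fillable $Y$. They proved that aspherical fillings are unique up to diffeomorphism when $Y$ is simply connected, when $Y$ is a simple space with $\mathrm{Wh}(\pi_1Y)=0$, and for certain finite fundamental groups. For arbitrary $\pi_1Y$ they proved that subcritical Stein fillings are homotopy equivalent.

For general $V$, the best result I know is the following.

**Theorem (Zhou [Z1, Theorems 1.1 and 1.2]).** *Every filling $W$ is a Liouville filling, $H^*(W;\mathbb Z)\to H^*(V;\mathbb Z)$ is an isomorphism, and $W$ is $V\times\mathbb D$ with an integral homology cobordism attached. If $\pi_1Y$ is abelian, the interiors of $W$ and $V\times\mathbb D$ are diffeomorphic. If in addition $\mathrm{Wh}(\pi_1Y)=0$, then $W\cong V\times\mathbb D$.*

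Zhou expected uniqueness for all $V$, and noted that his argument does not control the Whitehead torsion. Floer theory on covering spaces gives further information on homotopy groups of fillings [Z2, Sh], but these results do not determine the torsion. Vanishing theorems for torsion are known for closed Lagrangians in cotangent bundles [AK] and in Weinstein manifolds with $c_1=0$ [Ki]. They rely on cotangent fibres or Lefschetz thimbles, which an unknown Liouville filling is not known to have.

### New results

**Theorem A.** *Let $W$ be any filling of $Y$. Then:*

1. *$\pi_1V\to\pi_1W$ is surjective with perfect kernel;*
2. *the complex $C_*(W,V;\mathbb Z[\pi_1W])$ is contractible;*
3. *its torsion $\tau(W,V)\in\mathrm{Wh}(\pi_1W)$ is zero.*

Part 3 is the main point. It removes Zhou's hypothesis on the Whitehead group. The abelian hypothesis is replaced by a necessary and sufficient condition.

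**Theorem B.** *A filling $W$ is diffeomorphic to $V\times\mathbb D$ if and only if $\pi_1Y\to\pi_1W$ is injective.*

**Corollary C.**

1. *For every $V$, every Weinstein filling of $Y$ is diffeomorphic to $V\times\mathbb D$. In particular, a subcritically fillable contact manifold of dimension at least 5 has exactly one Stein filling up to diffeomorphism.*
2. *If $\pi_1V$ has no nontrivial perfect normal subgroup, every filling of $Y$ is diffeomorphic to $V\times\mathbb D$. This covers all residually solvable groups, such as abelian, solvable, free and surface groups.*

I do not prove that the perfect kernel in Theorem A is always trivial. By Theorem B, that is the only remaining obstacle to uniqueness for all $V$.

### Method

We insert $k$ copies of $W$ into $\widehat V\times\mathbb C$, obtaining a manifold $X$ with a symplectomorphism $\sigma$ that permutes the copies. The Floer complex of the identity is $C^*(X)$. That of $\sigma$ is $C^*(V)$, because $\sigma$ has no fixed points in the copies. The restriction map between them is multiplication by an invertible Floer class (§5).

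Liouville scaling makes the action of this class arbitrarily small. Using controlled topology, we show that a Floer equivalence of small action is simple (§§2, 4). This gives $k\,\tau(W,V)=0$, and we take $k=2$ and $k=3$.

Several ideas come from elsewhere: computing torsion by action filtrations from [AK], interleavings from products from [KS], the low-energy Mayer–Vietoris argument from [Va], and the final cobordism argument from [BGZ, Z1].

## 2. An algebraic vanishing theorem

### Conventions

Let $\Lambda=\mathbb Z[\Gamma]$. Complexes are $\mathbb Z/2$-graded and commutators are graded. A $\Lambda$-complex is *triangular* if it has a finite ordered basis in which $\partial$ is strictly triangular. For triangular $P$, induction on the basis shows that the functor $[P,-]$ of homotopy classes takes short exact sequences to long exact sequences and inverts quasi-isomorphisms.

Thus an acyclic triangular complex $P$ has a contraction $h$. Replacing $h$ by $h\partial h$ gives $h^2=0$, so $(\partial+h)^2=1$. The torsion $\tau(P)\in\mathrm{Wh}(\Gamma)$ is the class of $\partial+h:P_{\rm ev}\to P_{\rm odd}$. An equivalence is *simple* if its cone has zero torsion. The usual sum, composition and homotopy rules [Mi] hold, and equivalences induced from $\mathbb Z$ are simple.

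Let $Q$ be a compact connected Riemannian manifold, possibly with corners, with $\pi_1Q=\Gamma$. A *module over $Q$* is a finitely generated based free $\Lambda$-module with an equivariant map $e\mapsto x(e)$ from its $\mathbb Z$-basis to $\widetilde Q$. An *entry* $e\to e'$ of a linear map is a nonzero integer matrix coefficient. Its *length* is $\mathrm{dist}(x(e),x(e'))$.

**Theorem 2.1** (algebraic thin $h$-cobordism theorem; [Q], see [Ba, Theorem 2.10]). *There is $d_0>0$ such that, if $A$ is an isomorphism of modules over $Q$ and all entries of $A^{\pm1}$ have length less than $d_0$, then $[A]=0$ in $\mathrm{Wh}(\Gamma)$.*

The references treat automorphisms. To reduce to that case, join the target of $A$ back to its source by a chain of short basis-preserving isomorphisms, and take the resulting cyclic automorphism of the direct sum.

### Systems of complexes

Fix $d>0$ such that $27d<d_0$ and every nontrivial deck transformation moves every point by more than $100d$. Let $I$ be a free $\Gamma$-set with $N$ orbits, with an equivariant map $i\mapsto x_i\in\widetilde Q$. Call $i,j$ *adjacent* if $\mathrm{dist}(x_i,x_j)\le3d$. A *clique* is a set of pairwise adjacent elements. Cliques are finite.

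Fix an integer $m\ge1$. A *profile* is a function $p:I\to\mathbb Z$ with $\max p-\min p\le m$. Its *level* is $\ell(p)=\max p$. Put
$$S(p)=\{i:p(i)>\ell(p)-m\}.$$
A *peak* is a profile for which $S(p)$ is a clique. The group $\Gamma$ acts freely on peaks, with finitely many orbits in each level. For a peak $p$ and any profile $q$,
$$p\le q\iff p\le q\text{ on }S(p).\tag{1}$$
Indeed, the right side gives $\ell(q)\ge\ell(p)$, so $q\ge\ell(p)-m$ everywhere.

A *system with shift $\nu\ge1$* is a $\Lambda$-complex $C$ with $\mathbb Z$-subcomplexes $C(p)$, increasing in the profile $p$, such that $gC(p)=C(gp)$ and the following hold. In each condition, all functions that appear are assumed to be profiles.

- **(S1)** $C(p)$ is acyclic when $|\ell(p)|$ is large.
- **(S2)** $C(p+1_i)/C(p)$ has finitely generated homology.
- **(S3)** If $i,j$ are not adjacent, the square formed by $C(p)$, $C(p+1_i)$, $C(p+1_j)$, $C(p+1_i+1_j)$ has acyclic total complex.
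- **(S4)** If $p_1\le p_2\le\cdots$ converges pointwise to $p$, then $\varinjlim H(C(p_j))\cong H(C(p))$.
- **(S5)** If $p$ is $\Gamma$-invariant and $P$ is triangular, then $[P,C(p)]\to[P,C(p+\nu)]$ is zero.

**Theorem 2.2.** *Suppose $m\ge10\cdot2^N\nu$. There is a triangular complex $M$ whose $\mathbb Z$-basis elements $e$ are equivariantly labelled by peaks $p(e)$, with the following properties.*

- *Each $M(q)=\mathrm{span}\{e:p(e)\le q\}$ is a subcomplex.*
- *There is a $\Lambda$-chain map $M\to C$ restricting to quasi-isomorphisms $M(q)\to C(q)$ for all profiles $q$.*
- *$M$ is acyclic and $\tau(M)=0$.*

**Proof.**

*Step 1: constructing $M$.* By (1), any labelled complex satisfies (S3) and (S4). At any stage of the construction, so does $D(q)=\mathrm{Cone}(M(q)\to C(q))$. Put $|q|=\sum_i(q(i)-\ell(q)+m)$. We claim:

$(*)$ *If $D(p)$ is acyclic for all peaks $p\le q$, then $D(q)$ is acyclic.*

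Induct on $\ell(q)$, starting from very negative levels by (S1). By (S4) we may assume $S(q)$ is finite, and then induct on $|q|$. If $S(q)$ is a clique, $q$ is a peak. Otherwise choose nonadjacent $i,j\in S(q)$ and apply (S3) at $q-1_i-1_j$. This proves $(*)$.

Start with $M=0$ at a very negative level, and treat the orbits of peaks in increasing order of $(\ell(p),|p|)$. When we reach $p$, the complex $D(p-1_T)$ is acyclic for every nonempty $T\subset S(p)$, by $(*)$. So $D(p)$ is quasi-isomorphic to the total complex of the cube $(D(p-1_T))_{T\subset S(p)}$.

The corresponding total complex for $M$ is acyclic. Indeed, a basis element could contribute only if $p(e)\le p$ with equality on $S(p)$. This forces $p(e)=p$, and no such element exists yet. By (S2), $H(D(p))$ is therefore finitely generated. By (S1), it vanishes when $\ell(p)$ is large.

Choose a finite triangular $\mathbb Z$-complex with a quasi-isomorphism to $D(p)$, taking zero if $D(p)$ is acyclic. Attach its generators to $M$ with label $p$, together with all their translates. This makes $D(p)$ acyclic and does not affect earlier peaks. The process ends after finitely many attachments. By $(*)$, all $D(q)$ are then acyclic.

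*Step 2: a contraction.* Put $K=2^N\nu$. Identify invariant functions $I\to\mathbb Z$ with $\mathbb Z^N$, and define $M(q)$ for all of them by the same formula. Then $M(q)=M(\min(q,\min q+m))$, and the last function is a profile. So (S5) shows that $M(q)\to M(q+\nu)$ is $\Lambda$-nullhomotopic for every $q\in\mathbb Z^N$.

The Rees complex $\mathbf M=\bigoplus_qM(q)$ is graded free over $\Lambda[t_1,\dots,t_N]$, where the $t_j$ act by inclusions. Multiplication by $(t_1\cdots t_N)^\nu$ has a homogeneous $\Lambda$-linear nullhomotopy.

Let $R=\Lambda[t_1,\dots,t_{j-1}]$ and $t=t_j$. Suppose multiplication by a monomial $\phi$ equals $[\partial,h]$, with $h$ homogeneous and $R$-linear. Put $\xi=[t,h]$. Then $[\partial,\xi]=0$ and $[\partial,h\xi]=\phi\xi$. There is a homogeneous $R$-linear $\zeta$ with $[t,\zeta]=h\xi$: set $\zeta=0$ on an $R[t]$-basis and use this equation recursively. Then $\phi h-[\partial,\zeta]$ commutes with $t$ and is a nullhomotopy of $\phi^2$.

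After $N$ such steps, set all $t_j=1$. We obtain a contraction $h$ of $M$ with $hM(q)\subset M(q+K)$ for every invariant $q$.

*Step 3: localizing the contraction.* Put $\ell(e)=\ell(p(e))$. Equivariantly set $x(e)=x_i$ for some $i$ at which $p(e)$ is maximal. The *drop* of an entry $e\to e'$ is $\ell(e)-\ell(e')$.

Say that a map has *type* $(a,L,D)$ if all its drops are at least $-a$ and its entries of drop less than $L$ have length at most $D$. A composite of maps of types $(a,L,D)$ and $(a',L',D')$ has type
$$(a+a',\ \min(L-a',L'-a),\ D+D').$$

The differential has type $(0,m,3d)$. Indeed, if $p(e')\le p(e)$ and the drop is less than $m$, a maximum point of $p(e')$ lies in $S(p(e))$.

Apply Step 2 to the least invariant function above $p(e)$. It shows in the same way that, for an entry $e\to e'$ of $h$ with drop less than $m-K$, some translate of $x(e')$ is within $3d$ of $x(e)$. Such an entry therefore has length at most $3d$ or at least $97d$.

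Let $h_0$ consist of the entries of $h$ of length at most $3d$, and put
$$u=1-[\partial,h_0]=[\partial,h-h_0].$$
An entry of $u$ with drop less than $m-K$ would have length at most $6d$ by the first expression, and at least $94d$ by the second. So $u$ is a chain map that lowers levels by at least $m-K$. In particular it is nilpotent.

Hence $h_1=h_0(1-u)^{-1}$ is a contraction of type $(K,m-2K,3d)$. The torsion of $M$ is represented by
$$A=\partial+h_1\partial h_1:M_{\rm ev}\to M_{\rm odd}.$$
Both $A$ and $A^{-1}$ have type $(2K,m-3K,9d)$. With $a=2K$, they therefore have type $(a,3a,9d)$.

*Step 4: removing long entries.* Let $P_c$ be the projection onto basis elements of level at most $c$. Put $c_j=2aj$ and $\Pi_j=P_{c_j+a}-P_{c_j-a}$. We have
$$\operatorname{im}P_{c_j-a}\subset A(\operatorname{im}P_{c_j})\subset\operatorname{im}P_{c_j+a}.$$
It follows that
$$Q_j=P_{c_j-a}+\Pi_jAP_{c_j}A^{-1}\Pi_j$$
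is an idempotent with image $A(\operatorname{im}P_{c_j})$. The bands $\Pi_j$ are disjoint, so $Q_iQ_j=Q_jQ_i=Q_i$ for $i<j$. Drops within a band are less than $2a$, so the entries of $Q_j$ have length at most $18d$.

The maps $A^{\pm1}$ are block triangular for the decompositions given by the $P_{c_j}$ and the $Q_j$. Their diagonal parts are mutually inverse:
$$A'=\sum_j(Q_j-Q_{j-1})A(P_{c_j}-P_{c_{j-1}}),\qquad A'^{-1}=\sum_j(P_{c_j}-P_{c_{j-1}})A^{-1}(Q_j-Q_{j-1}).$$
Since $A'^{-1}A$ is block unitriangular, $[A]=[A']$. The displayed formulas use only entries of $A^{\pm1}$ with drop less than $3a$. Thus all entries of $A'^{\pm1}$ have length at most $27d$, and Theorem 2.1 gives $\tau(M)=0$. ∎

## 3. The manifold $X$ and its Floer theory

Let $W$ be a filling and $k\ge2$. Write $r$ for the radial coordinate on the completion $\widehat V$, with $\partial V=\{r=1\}$ and $r=0$ on the core. Write $\rho=\pi|z|^2$ on $\mathbb C$. Fix a Darboux ball
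$$B=\{\pi|v|^2\le b_0\}\subset\{\tfrac12<r<1\}$$
and a number $0<\rho_0<\min(1,b_0/20)$.

By Zhou's theorem $W$ is a Liouville filling. After rescaling, $\widehat W$ is therefore obtained from $\widehat V\times\mathbb C$ by replacing an arbitrarily small star-shaped neighbourhood of $\mathrm{Core}(V)\times\{0\}$ with a copy of $W$.

Perform this replacement at $k$ disjoint translates in the $\mathbb C$-direction. Choose them inside $\{r<\frac12,\ 0<\rho<\rho_0/2\}$ and permuted by rotation through $2\pi/k$. Call the result $X$, and call the copies of $W$ the *plugs*. Translation changes the Liouville form by the differential of a linear function. Extending that function over the plugs gives a rotation-invariant Liouville form $\lambda$ on $X$, which is standard off the plugs.

For $c\ge1$, let $X_c$ be the union of the plugs and $\{r\le c,\rho\le c\}$. Put $\Gamma=\pi_1X$ and $\Lambda=\mathbb Z[\Gamma]$. Cutting along $V\times(k\text{ rays})$ divides $X_1$ into $k$ copies of $W$. Hence:

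$(\dagger)$ *The pair $(X_1,V\times\{0\})$ has the simple homotopy type of $k$ copies of $W$ glued along $V$. In particular, $H^*(X;\mathbb Z)\cong H^*(V;\mathbb Z)$ by restriction.*

### Floer complexes

Fix $0<\delta_*<\frac1{10}$ below the minimal Reeb period of $\partial V$. Consider an exact symplectomorphism $\Phi$ with a chosen function $S_\Phi$ satisfying $\Phi^*\lambda-\lambda=dS_\Phi$. It is *admissible outside $X_c$, with slopes $\delta_1,\delta_2\in(0,\delta_*]$*, if:

- it preserves $\{r\ge c\}$ and covers there the time-$\delta_1$ Reeb flow on the $\widehat V$-factor;
- it preserves $\{\rho\ge c\}$ and covers there the rotation of $\mathbb C$ through $2\pi\delta_2$.

A Hamiltonian $K_t$ is *admissible outside $X_c$* if $K_t-\delta_1(t)r$ is independent of $v$ on $\{r\ge c\}$ and $K_t-\delta_2(t)\rho$ is independent of $z$ on $\{\rho\ge c\}$, where $\delta_i(t)\ge0$. We use $\iota_{X_K}d\lambda=-dK$ and write $\varphi_K$ for the time-one map.

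On the two ends, we require almost complex structures to make the respective projection holomorphic, for a cylindrical structure on $\widehat V$ or the standard one on $\mathbb C$. The maximum principle then applies to $r$ and to $\rho$, and exactness excludes bubbling.

Let $F_t$ be a Hamiltonian supported in $t\in(\frac13,\frac23)$ and spatially constant outside a compact set. The complex $CF(\Phi,F)$ is generated by the $X_F$-trajectories $x:[0,1]\to X$ with $x(0)=\Phi(x(1))$, assumed nondegenerate. The differential counts Floer strips with $u(s,0)=\Phi(u(s,1))$ and decreases the action
$$\mathcal A(x)=\int x^*\lambda-\int F_t(x)\,dt+S_\Phi(x(1)).$$
Lifting paths and strips to $\widetilde X$ gives a triangular complex $CF(\Phi,F;\Lambda)$. We omit $F$ when it is zero.

We use the following standard properties of exact Floer theory; see [Se, U, PSS, SZ, KS].

**(P1) Continuation.** If the slopes of $K'$ are at least those of $K$, there is a map $CF(\varphi_K\Phi,F)\to CF(\varphi_{K'}\Phi,F)$ raising action by at most $\int\sup(K_t-K'_t)\,dt$. There are similar maps for changes of $F$. They compose up to homotopies obeying the corresponding bounds.

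**(P2) Triangularity.** For a sufficiently $C^\infty$-small change of nondegenerate data, the continuation map matches the generators, up to terms of lower original action. The same holds for a change of almost complex structure, and for a monotone change that is supported away from the generators and creates no new ones. These maps are simple isomorphisms.

**(P3) Products.** An integral cycle $a\in CF(\Sigma)$ defines a pair-of-pants map
$$\mu_a:CF(\Phi,F;\Lambda)\to CF(\Sigma\Phi,F;\Lambda).$$
The extra puncture lies on the seam $t=0\sim1$, so the cut-open domain still lifts to $\widetilde X$. The Hamiltonian connection is flat, so $\mu_a$ raises action by at most the action of $a$. Moreover $\mu_b\mu_a\simeq\mu_{ba}$, and multiplication by the unit of $CF(\varphi_K)$ is homotopic to continuation. These homotopies obey the corresponding action bounds.

**(P4) Morse theory.** Cochains of $X$ act by cap product, and the PSS map identifies $HF(\varphi_K)$ with $H^*(X)$ as a module. For a small multiple $H$ of an admissible Morse function, $CF(\varphi_H;\Lambda)$ is the Morse cochain complex. In this case $\mu_a$ is homotopic to $y\mapsto y\cap a$ followed by the continuation map $CF(\Sigma;\Lambda)\to CF(\Sigma\varphi_H;\Lambda)$.

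## 4. Floer equivalences of small action are simple

Fix $c\ge1$ and $\delta>0$. Consider maps that are admissible outside $X_c$ with both slopes at least $\delta$. They displace the points of $X_{c+3}\setminus X_c$ by a uniformly positive distance.

Call $F$ a *test Hamiltonian* if it is spatially constant outside $X_{c+2}$ and $|dF|$ is below a fixed small bound. We choose the bound, depending only on $c$ and $\delta$, so that all generators of every $CF(\Phi,F)$ lie in $X_{c+1/2}$.

An *operation* $\alpha$ from $\Phi_0$ to $\Phi_1$ is a continuation map or a product $\mu_a$. It is defined for every $F$. Call it an *$\varepsilon$-equivalence* if its action bound in (P1) or (P3) is at most $\varepsilon$ and the following holds. For every nondegenerate test Hamiltonian $F$, the map
$$\alpha:CF(\Phi_0,F;\Lambda)\to CF(\Phi_1,F;\Lambda)$$
has a homotopy inverse such that the inverse and both homotopies raise action by at most $\varepsilon$.

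**Proposition 4.1.** *There is $\varepsilon=\varepsilon(X,c,\delta)>0$ such that every $\varepsilon$-equivalence $CF(\Phi_0;\Lambda)\to CF(\Phi_1;\Lambda)$ is simple.*

It is essential that $\varepsilon$ does not depend on $\Phi_0$ or $\Phi_1$.

**Proof.**

*Step 1: Hamiltonians on the universal cover.* Take $Q=X_{c+2}$ and $d$ as in §2. Choose $N$ nonnegative smooth functions supported in balls of radius $d$ in the interior of $Q$. Require that each vanishes to infinite order on its zero set, and that their sum $\chi$ satisfies $\chi\le1$, with $\chi=1$ on $X_{c+1}$. Let $f_i$, $i\in I$, be their individual lifts to $\widetilde X$, with centres $x_i$.

Let $\beta(t)\ge0$ be a bump function of integral one supported in $(\frac13,\frac23)$. For a profile $p$, define on $\widetilde X$
$$F_p=F^0+\eta\,\beta(t)\Big(\sum_ip(i)f_i+(1-\chi)\ell(p)\Big).$$
Here $\eta>0$ is small and $F^0$ is a much smaller perturbation pulled back from $X$. Then $F_p$ increases with $p$, and $F_{p+1}=F_p+\eta\beta$.

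Choose $\hbar>0$ so that, when $m\eta\le\hbar$, all $F_p$ satisfy the bound for test Hamiltonians and have trajectories of length less than $d$. Set
$$\varepsilon=\frac{\hbar}{100\cdot2^N}.$$

Now let $\alpha$ be an $\varepsilon$-equivalence. Subtract from $S_{\Phi_1}$ a constant in $[\varepsilon,2\varepsilon]$, chosen so that the action spectra of $\Phi_0$ and $\Phi_1$ are disjoint. Then $\alpha$ does not raise action, and its inverse raises action by at most $3\varepsilon$.

Take $\eta$ very small, depending on $\Phi_0$ and $\Phi_1$. Put $m=\lfloor\hbar/\eta\rfloor$ and $\nu=2\lceil3\varepsilon/\eta\rceil$. Then $m\ge10\cdot2^N\nu$.

For $\iota=0,1$, the generators for $(\Phi_\iota,F_p)$ are the trajectories in $\widetilde X$ whose projections satisfy the seam condition. The *carrier* of a generator $x$ is
$$\{i:\beta(t)f_i(x(t))\not\equiv0\}.$$
It is a clique. If $q=p$ on the carrier, then $x$ is also a generator for $F_q$, with the same action and linearization.

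Modulo $\Gamma$ and adding constants, only finitely many patterns of values of $p$ can occur near a generator. So a generic $F^0$ makes all generators nondegenerate for all $p$, with nonzero actions. Up to deck transformations, only finitely many paths occur as generators. Their actions lie in a set of the form $(\text{finite set})+\eta\mathbb Z$.

*Step 2: compactness on the cover.* Define Floer strips, continuation maps and $\alpha$ on $\widetilde X$ in the same way, using data with uniformly bounded derivatives over $X_{c+2}$. The counts are finite for each input generator, for the following reason.

The projections of solutions stay in a compact set, their energies are bounded, and exactness gives gradient bounds. By Step 1 the generators are uniformly nondegenerate and uniformly separated. So outside a bounded number of unit intervals of $s$, the path $u(s,\cdot)$ is close to a generator. That generator is constant on each complementary interval. Hence $u(\mathbb R\times\{\frac12\})$ has uniformly bounded diameter, and ordinary Floer compactness applies. The same argument works for compact families of data.

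*Step 3: a system of complexes.* Order the triples $o=(\iota,p,\kappa)$, with $0<\kappa\le1$, by
$$(\iota,p,\kappa)<(\iota',p',\kappa')\iff\iota\le\iota',\quad p\le p',\quad\kappa>\kappa'.$$
Assign to $o$ the negative-action complex $CF^{<0}(o)$ of $(\Phi_\iota,F_p-\kappa\beta)$ on $\widetilde X$.

For each chain $o_0<\dots<o_l$, choose the usual $(l-1)$-parameter family of monotone continuation data, compatibly with subchains. Insert the operation $\alpha$ at the step where $\iota$ changes. The choices are made by induction on $l$, as in [GPS, Va].

We make one choice per $\Gamma$-orbit of chains, invariant under the stabilizer. Transversality can be achieved because stabilizers act freely on $\widetilde X$, and the strict inequality in $\kappa$ leaves room to perturb the Hamiltonian. When $\alpha=\mu_a$, breaking at the extra puncture contributes nothing, because $\partial a=0$. For chains of constant profiles, use fixed data for $\Phi_0$, $\Phi_1$ and $\alpha$, changing only additive constants. The higher homotopies for these chains then vanish.

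Form the homotopy colimit
$$C_1(q)=\bigoplus_{o_0<\dots<o_l}CF^{<0}(o_0)[l]$$
over chains whose profiles are all at most $q$. Its differential is the signed sum of the Floer differential, the maps of initial subchains, and deletion of the $o_j$ with $j>0$. Let $C_0(q)$ be the subcomplex given by chains with $\iota=0$ throughout, and put $C(q)=C_1(q)/C_0(q)$. These complexes increase with $q$. Let $C$ be their union.

The triples $(\iota,q,\kappa)$ with $\kappa\to0$ are cofinal. Thus $C_\iota(q)$ is quasi-isomorphic to $CF^{<0}(\Phi_\iota,F_q)$, compatibly with action filtrations. The inclusions induce the continuation maps and $\alpha$.

*Step 4: the axioms.* Filter $C_\iota(p)$ by action. In a narrow window around a spectral value, its homology is free on the generators having exactly that action. For $p\le q$, the induced map is
$$x\longmapsto\begin{cases}x&\text{if }p=q\text{ on the carrier of }x,\\0&\text{otherwise.}\end{cases}\tag{2}$$
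To see this, use the linear homotopy from $F_p$ to $F_q$. By the energy identity, a solution joining generators of equal action is independent of $s$, and $F_q-F_p$ vanishes along it. That difference then vanishes to infinite order along the solution, so the solution is regular and contributes $1$.

As a function of $p$, this window homology is therefore a direct sum of terms, each depending only on the values of $p$ on one clique. This gives (S3) and (S4) in each window. Only finitely many generators have a given $i$ in their carrier, which gives (S2). For bounded profiles only finitely many windows matter. So (S2)–(S4) hold for $C_0$, $C_1$ and $C$.

For $\ell(p)\ll0$ there are no generators of negative action. For $\ell(p)\gg0$ all generators have negative action. In the latter case put $p'=\ell(p)-m$ and consider
$$p'\le p\le p'+m\le p+m.$$
Both two-step composites add a constant, so they induce isomorphisms on homology. Hence so does $p'\le p$. For the constant profile $p'$, the map $\alpha$ is an equivalence. This proves (S1).

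For invariant $p$, the Hamiltonian $F_p$ descends to a test Hamiltonian on $X$. By hypothesis, the kernel and cokernel of $[P,C_0(p)]\to[P,C_1(p)]$ are killed on increasing $p$ by $\nu/2$. The long exact sequence gives (S5).

Theorem 2.2 now provides $M\to C$ with $\tau(M)=0$.

*Step 5: comparing bases.* Let $E$ be the cone of
$$\alpha:CF(\Phi_0,F^0;\Lambda)\to CF(\Phi_1,F^0;\Lambda).$$
By (P2), it suffices to show $\tau(E)=0$. For $l\in\mathbb Z$, let $E(l)$ be spanned by the generators of action less than $l\eta$.

The part of $C$ built from constant profiles maps by filtered quasi-isomorphisms both to $C$, filtered by the $C(l)$, and to $E$. Lifting one basis element at a time, we obtain a filtered quasi-isomorphism $\theta:M\to E$. By the sum rule, it remains to show that each
$$\mathrm{gr}_l\theta:M(l)/M(l-1)\to E(l)/E(l-1)$$
is simple.

Since $\eta$ and $F^0$ are small, the generators of $\mathrm{gr}_lE$ come from a single action value of a single $\Phi_\iota$, and $\mathrm{gr}_lE$ has zero differential. Let $T$ be its $\mathbb Z$-basis of lifted generators.

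For $l-1\le p\le l$, the Hamiltonian $F_p$ is $C^\infty$-small up to a constant. By (P2), $H(M(p)/M(l-1))$ is free on the subset $T(p)\subset T$ of generators that have negative action for $F_p$. The maps between these groups are the inclusions.

Choose orbit representatives $i_1,\dots,i_N\in I$. Put $p_0=l-1$ and $p_j=p_{j-1}+1_{\Gamma i_j}$. A clique meets $\Gamma i_j$ at most once, so (1) gives an isomorphism of based complexes
$$M(p_j)/M(p_{j-1})=\Lambda\otimes_{\mathbb Z}R_j,\qquad R_j=M(p_{j-1}+1_{i_j})/M(p_{j-1}).$$
The finite $\mathbb Z$-complex $R_j$ has homology free on $T_j=T(p_{j-1}+1_{i_j})\setminus T(p_{j-1})$. Comparing homology shows that $\bigcup_jT_j$ contains exactly one element of each $\Gamma$-orbit in $T$.

Represent each $x\in T_j$ by a cycle in $M(p_{j-1}+1_{i_j})/M(l-1)$. This defines a chain map $\mathrm{gr}_lE\to\mathrm{gr}_lM$ that is right inverse to $\mathrm{gr}_l\theta$. It is filtered by $j$, and its graded pieces are induced from equivalences over $\mathbb Z$. So it is simple, and hence so is $\mathrm{gr}_l\theta$. ∎

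**Lemma 4.2.** *Let $\Phi$, $K$ and $\varphi_K\Phi$ be admissible outside $X_c$, with the slopes of $\Phi$ at least $\delta$.*

1. *If $\int\big(\sup_{X_{c+3}}|K_t|+\delta_1(t)+\delta_2(t)\big)dt\le\varepsilon'$, then continuation from $\Phi$ to $\varphi_K\Phi$ is an $O(\varepsilon')$-equivalence, with a universal constant.*
2. *For any such $K$, the continuation map is simple.*

**Proof.** Choose $g$ with $g=0$ on $(-\infty,c+2]$, $0\le g'\le1$, and $g'=1$ on $[c+3,\infty)$. Put
$$K^0=K-\delta_1(t)g(r)-\delta_2(t)g(\rho).$$
This Hamiltonian has slopes zero and takes all its values on $X_{c+3}$. The change from $K^0$ to $K$ is monotone, is supported away from the generators, and creates none. By (P2), it induces a filtered simple isomorphism for every test Hamiltonian.

Continuation between $0$ and $K^0$ exists in both directions, so (P1) gives part 1. For part 2, subdivide the linear path from $0$ to $K^0$ into $C^0$-small steps with generically perturbed endpoints. Apply Proposition 4.1, with $c+3$ in place of $c$, to each step. ∎

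**Proposition 4.3.** *Let $\Phi$ be nondegenerate and admissible outside $X_1$, with slopes $(\delta,\delta)$ and $\delta\le\delta_*/2$. There is $\delta'>0$ with the following property.*

*Let $\Sigma,\Sigma'$ be admissible outside $X_1$, with slopes below $\delta'$. Suppose $\Sigma'\Sigma=\varphi_K$ and $\Sigma\Sigma'=\varphi_{K'}$ for Hamiltonians admissible outside $X_1$, and that all four maps are nondegenerate. Suppose $a\in HF(\Sigma)$ and $b,b'\in HF(\Sigma')$ satisfy $ba=1$ and $ab'=1$. Then $\mu_a:CF(\Phi;\Lambda)\to CF(\Sigma\Phi;\Lambda)$ is a simple equivalence.*

**Proof.** Conjugate all data by the time-$T$ Liouville flow $\psi_T$, replacing $\Phi$ by $\psi_T^{-1}\Phi\psi_T$ and $K$ by $e^{-T}K\circ\psi_T$. This preserves the slopes, admissibility outside $X_1$, and the based complexes and maps. It multiplies all actions and normalizing constants by $e^{-T}$.

The function $K-\delta_1(t)r-\delta_2(t)\rho$ is bounded at infinity. So for large $T$, the rescaled $K$ and $K'$ satisfy the hypothesis of Lemma 4.2(1) with $\varepsilon'=O(\delta')$. We may also assume that all generators for $\Sigma,\Sigma',\Sigma'\Sigma,\Sigma\Sigma'$ have action in $[-\delta',\delta']$. This bounds the actions of $a,b,b'$ and of the chains witnessing $ba=1$ and $ab'=1$.

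For a test Hamiltonian $F$, slightly perturbed if necessary, consider the maps with $\Lambda$-coefficients
$$CF(\Sigma'^{-1}\Phi,F)\xrightarrow{\mu_{b'}}CF(\Phi,F)\xrightarrow{\mu_a}CF(\Sigma\Phi,F)\xrightarrow{\mu_b}CF(\Sigma'\Sigma\Phi,F).$$
For small $\delta'$, all slopes lie in $[\delta/2,\delta_*]$. By (P3) and Lemma 4.2(1), both two-step composites are $O(\delta')$-equivalences. Thus $\mu_a$ has left and right homotopy inverses with action bounds $O(\delta')$, and is itself an $O(\delta')$-equivalence. For small $\delta'$, Proposition 4.1 applies with $\varepsilon(X,1,\delta/2)$. ∎

## 5. Permuting the plugs

Choose a smooth function $\vartheta(\rho)$ equal to $1/k$ for $\rho\le\rho_0/2$, equal to $0$ for $\rho\ge\rho_0$, and with negative derivative in between. The map
$$\sigma_{\mathbb C}(z)=e^{2\pi i\vartheta(\rho)}z$$
is a compactly supported Hamiltonian diffeomorphism of $\mathbb C$. The product $\mathrm{id}\times\sigma_{\mathbb C}$ extends to an exact symplectomorphism $\sigma$ of $X$ that permutes the plugs cyclically.

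Choose a Morse function $h$ on $\widehat V$ with $h=r$ for $r\ge1$ and $h=\pi|v|^2$ on $B$. Let $v_0$ be the centre of $B$. Extend $h$ and $\rho$ smoothly over the plugs, and put
$$\Sigma=\sigma\circ\varphi_{\delta_1h+\delta_2\rho},\qquad\Sigma'=\sigma^{-1}\circ\varphi_{\delta_1h+\delta_2\rho+w}.$$
First choose $\delta_2>0$ small. Next choose a tiny function $w(z)$, supported near the circle $\{\vartheta=\delta_2\}$, that splits this circle of planar fixed points into two nondegenerate ones. Finally choose $\delta_1>0$ sufficiently small.

Outside a small neighbourhood $\mathcal N$ of the plugs, these maps are products $\varphi_{\delta_1h}\times\Sigma_{\mathbb C}$ and $\varphi_{\delta_1h}\times\Sigma'_{\mathbb C}$. They have no fixed points in $\mathcal N$. In the composites $\Sigma'\Sigma$ and $\Sigma\Sigma'$, the map $\sigma$ enters only by conjugation, so these composites are generated by admissible Hamiltonians. A generic perturbation inside $\mathcal N$ makes them nondegenerate.

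### The planar complexes

Since $\sigma_{\mathbb C}$ is Hamiltonian, the maps $\Sigma_{\mathbb C}$, $\Sigma'_{\mathbb C}$ and their two composites all have Floer homology $\mathbb Z$, generated by the unit. The product of generators is a generator.

The only fixed point of $\Sigma_{\mathbb C}$ is $0$. The map $\Sigma'_{\mathbb C}$ has three fixed points: $z_0,z_1$ near the circle, and $z_2=0$. They have degrees $0,1,2$ and decreasing actions. Indeed, before perturbation the map is generated by a radial function with a circle of minima and a central maximum, where it rotates by less than a full turn. Since the homology is $\mathbb Z$ in degree $0$,
$$\partial z_0=0,\qquad\partial z_1=\pm z_2.\tag{3}$$
All planar actions have absolute value at most $2\rho_0$.

On $X$, use almost complex structures that are products outside $\mathcal N$, are standard on the factor $B$, and are otherwise generic. For strips, take the $\widehat V$-factor from the Morse–Floer identification for $\delta_1h$. Curves meeting $\mathcal N$ are made regular there. The other curves are products of regular curves; the case of $\widehat V$-components contained in $B$ is covered by Lemma 5.2.

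**Lemma 5.1.** *The generators of $CF(\Sigma)$ or $CF(\Sigma')$ over one planar fixed point $z$ form a subquotient of the action filtration. It is the Morse cochain complex of $V\times\{z\}$, with integer or $\Lambda$-coefficients. Cochains of $X$ act on it through restriction.*

**Proof.** The actions of these generators are within $O(\delta_1)$ of the action of $z$. This gives the subquotient, and shows that a strip between two of them has energy $O(\delta_1)$.

Near $\widehat V\times\{z\}$, the planar component of such a strip solves the planar Floer equation. Since $z$ is an isolated fixed point, leaving a fixed small disc around $z$ costs energy bounded below independently of $\delta_1$. So the planar component stays in the disc. Its energy is then zero, and it is constant. The other component is a Floer strip for $\delta_1h$, hence a Morse trajectory. ∎

In particular $CF(\Sigma)=C^*(V)$. Let $a$ be its unit cocycle.

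**Lemma 5.2.** *Consider Floer strips for $\Sigma,\Sigma',\Sigma'\Sigma,\Sigma\Sigma'$, and pairs of pants with inputs $\Sigma,\Sigma'$ in either order. If the output of such a curve lies in $\{v_0\}\times\mathbb C$, then the whole curve does. These curves count exactly as they do in the plane.*

**Proof.** The composites $\Sigma'\Sigma$ and $\Sigma\Sigma'$ are generated by Hamiltonians that are $C^1$-small on $X_1$, so their actions are small. With the planar action bound, this shows that every curve in question has energy less than $b_0/2$.

On the preimage of $B\times\mathbb C$, the $B$-component $v$ is a holomorphic section of a flat unitary bundle. Thus $\log|v|$ is subharmonic. If $v$ vanishes on an open set, unique continuation puts the whole curve in $\{v_0\}\times\mathbb C$. Assume it does not.

At each end $e$ converging to $v=0$, the norm $|v|$ decays like $e^{-2\pi\nu_e|s|}$ with $\nu_e>0$. Fourier expansion at the output gives $\nu_e\ge1-2\delta_1$.

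For $R$ less than the radius of $B$, let
$$g=\begin{cases}R^2\big(1+2\log(|v|/R)\big)&\text{where }|v|\le R,\\ |v|^2&\text{where }|v|\ge R.\end{cases}$$
This is a convex increasing function of $\log|v|$, so it is subharmonic. The difference $g-|v|^2$ extends by zero to the whole domain. Green's formula gives
$$\int\Delta(g-|v|^2)=-4\pi R^2\sum_e\nu_e.$$
The energy of $v$ is therefore at least
$$\tfrac14\int_{|v|<R}\Delta|v|^2\ \ge\ \pi R^2(1-2\delta_1).$$
As $\pi R^2\to b_0$, this exceeds $b_0/2$, a contradiction.

Along a planar curve, the minimal decay exponents in the normal direction sum to $1$. The normal operator is therefore the Cauchy–Riemann operator of $\mathcal O(-1)^{\oplus n}$ on $\mathbb{CP}^1$. It is complex linear and bijective, so regularity and signs agree with those in the plane. ∎

**Proposition 5.3.** *There are $b,b'\in HF(\Sigma')$ with $ba=1$ and $ab'=1$.*

**Proof.** By Lemma 5.2, projection onto the generators over $v_0$ is a chain map $\mathrm{res}$ to the planar complex, and it respects products. A positive-degree class of $X$ can be represented by a cocycle vanishing on the disc $\{v_0\}\times\{\rho\le1\}$. So on homology,
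$$\mathrm{res}(y\cap x)=y_0\,\mathrm{res}(x),\tag{4}$$
where $y_0\in\mathbb Z$ is the degree-zero part of $y\in H^*(X)$. Note that $y$ is a unit whenever $y_0=\pm1$.

By Lemma 5.1 and $(\dagger)$, the homology of the block over $z_j$ is a free $H^*(X)$-module on its unit $e_j$. The connecting map from the $z_1$-block to the $z_2$-block sends $e_1$ to some $y\cap e_2$. By (3) and (4), $y_0=\pm1$. So this map is an isomorphism, and the subcomplex formed by these two blocks is acyclic.

Hence $e_0$ lifts to a class $e\in HF(\Sigma')$, and $\mathrm{res}(e)$ generates the planar homology. So does $\mathrm{res}(a)$, and therefore so do $\mathrm{res}(ea)$ and $\mathrm{res}(ae)$. By (P4) and (4), both $ea$ and $ae$ are units of $H^{\rm ev}(X)$. Capping $e$ with their inverses gives $b$ and $b'$. ∎

## 6. Proofs of the main results

**Proof of Theorem A.** Choose the extensions over the plugs so that $h+\rho$ is Morse. Put $\Phi=\varphi_{\delta(h+\rho)}$ with $\delta$ small, so that $CF(\Phi;\Lambda)=C^*(X;\Lambda)$. Take the slopes in §5 below the number $\delta'$ of Proposition 4.3. By Propositions 4.3 and 5.3, $\mu_a$ is a simple equivalence.

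By (P4), $\mu_a$ is homotopic to the composite
$$C^*(X;\Lambda)\xrightarrow{\ \cap a\ }CF(\Sigma;\Lambda)\longrightarrow CF(\Sigma\Phi;\Lambda).$$
The second map is simple by Lemma 4.2(2). By Lemma 5.1, the first is the restriction $C^*(X;\Lambda)\to C^*(V;\Lambda)$. So restriction is a simple equivalence. Dualizing, $C_*(X_1,V;\Lambda)$ is contractible with zero torsion.

In particular $H_0(V;\Lambda)=\mathbb Z$, so $\pi_1V\to\Gamma$ is onto. By $(\dagger)$, $\Gamma$ is the pushout of $k$ copies of $\pi_1W$ over $\pi_1V$. Folding the copies together shows that $\pi_1V\to\pi_1W$ is onto. Each copy of $W$ therefore induces the same isomorphism $\pi_1W\cong\Gamma$.

By $(\dagger)$ again, $C_*(X_1,V;\Lambda)$ is simply equivalent to $C_*(W,V;\Lambda)^{\oplus k}$. Hence $C_*(W,V;\Lambda)$ is contractible, and
$$k\,\tau(W,V)=0.$$
This holds for $k=2$ and for $k=3$, so $\tau(W,V)=0$.

Finally, the kernel of $\pi_1V\to\Gamma$ has abelianization $H_1(V;\Lambda)\cong H_1(\widetilde W)=0$, so it is perfect. ∎

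**Proof of Theorem B.** The condition is necessary, because the boundary of $V\times\mathbb D$ is $\pi_1$-injective.

Conversely, assume $\pi_1Y\to\pi_1W$ is injective. By Theorem A, $V\to W$ is then a simple homotopy equivalence. Push $V$ into a collar of $Y$ and take a tubular neighbourhood $W_0\cong V\times\mathbb D$. Put $Z=W\setminus\operatorname{int}W_0$.

Since $\pi_1\partial W_0\cong\pi_1W_0$, van Kampen's theorem gives $\pi_1Z\cong\pi_1W$. Both boundary components of $Z$ therefore include by $\pi_1$-isomorphisms. By excision and Theorem A, $C_*(Z,\partial W_0;\mathbb Z[\pi_1W])$ is contractible with zero torsion. By Poincaré–Lefschetz duality, $Z$ is an $h$-cobordism. Its dimension is $2n+2\ge6$, so the $s$-cobordism theorem [Mi] makes it a product. Thus $W\cong W_0$. ∎

**Proof of Corollary C.** A Weinstein filling has handles of index at most $n+1$, hence of coindex at least $3$. So $\pi_1Y\to\pi_1W$ is an isomorphism and Theorem B applies. By Cieliebak's splitting theorem [CE, §14.4], every subcritically fillable contact manifold has the form $\partial(V\times\mathbb D)$. This proves part 1.

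In part 2, the kernel in Theorem A(1) must be trivial, so Theorem B applies again. ∎

## References

- [AK] M. Abouzaid, T. Kragh, *Simple homotopy equivalence of nearby Lagrangians*, Acta Math. 220 (2018).
- [Ba] A. Bartels, *On proofs of the Farrell–Jones conjecture*, arXiv:1210.1044.
- [BGZ] K. Barth, H. Geiges, K. Zehmisch, *The diffeomorphism type of symplectic fillings*, J. Symplectic Geom. 17 (2019).
- [CE] K. Cieliebak, Y. Eliashberg, *From Stein to Weinstein and Back*, AMS, 2012.
- [GPS] S. Ganatra, J. Pardon, V. Shende, *Covariantly functorial wrapped Floer theory on Liouville sectors*, Publ. Math. IHÉS 131 (2020).
- [Ki] Y. Kim, *Simple homotopy theory for Fukaya categories*, arXiv:2509.05856.
- [KS] A. Kislev, E. Shelukhin, *Bounds on spectral norms and barcodes*, Geom. Topol. 25 (2021).
- [Mc] D. McDuff, *Symplectic manifolds with contact type boundaries*, Invent. Math. 103 (1991).
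- [Mi] J. Milnor, *Whitehead torsion*, Bull. Amer. Math. Soc. 72 (1966).
- [PSS] S. Piunikhin, D. Salamon, M. Schwarz, *Symplectic Floer–Donaldson theory and quantum cohomology*, in *Contact and Symplectic Geometry*, Cambridge, 1996.
- [Q] F. Quinn, *Ends of maps, I*, Ann. of Math. 110 (1979).
- [Se] P. Seidel, *The equivariant pair-of-pants product in fixed point Floer cohomology*, Geom. Funct. Anal. 25 (2015).
- [Sh] S. S. Shahul, *Exact fillings using universal covers in Floer theory*, arXiv:2610.10078.
- [SZ] D. Salamon, E. Zehnder, *Morse theory for periodic solutions of Hamiltonian systems and the Maslov index*, Comm. Pure Appl. Math. 45 (1992).
- [U] I. Uljarević, *Floer homology of automorphisms of Liouville domains*, J. Symplectic Geom. 15 (2017).
- [Va] U. Varolgunes, *Mayer–Vietoris property for relative symplectic cohomology*, Geom. Topol. 25 (2021).
- [Z1] Z. Zhou, *On fillings of $\partial(V\times\mathbb D)$*, Math. Ann. 385 (2023); arXiv:2006.11995.
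- [Z2] Z. Zhou, *Symplectic fillings of asymptotically dynamically convex manifolds I*, J. Topol. 14 (2021).
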